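\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\dis}{\mathrm{dis}}

\begin{document}

\title{On the Rate at Which Distance Matrix Distributions\\ Recover the Gromov-Wasserstein Distance}
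\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anbouhi, Mio and Okutan proved that the Wasserstein distance between the $n$-point distance matrix distributions of two bounded metric-measure fields converges to their $\infty$-Gromov-Wasserstein distance, and they left the rate open. We extend their theorem to unbounded fields and to every Gromov-Wasserstein exponent $q$, and we give rates with lower bounds. For $q=\infty$ and Lipschitz images of the $d$-cube, $d\geq 3$, the worst-case error has order exactly $(\log n/n)^{1/d}$ for each finite Wasserstein exponent. For $q<\infty$ there is no curse of dimensionality. If just one of the two fields is $\epsilon$-close to a field on $N$ points, the error in the $q$th power of the distance is $O(\sqrt{\log 2N}\,n^{-1/4}+\epsilon)$. The earlier bounds were of order $\sqrt{N/n}$ for two $N$-point spaces and $n^{-1/d}$ in dimension $d$. We construct finite spaces showing that the new bound is optimal, up to a factor $\sqrt{\log n}$, for all $N\geq n^3$.
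\end{abstract}

\smallskip
{\em Keywords:} Gromov-Wasserstein distance, distance matrix distribution, reconstruction, de Finetti theorem.

\smallskip
{\em 2020 Mathematics Subject Classification:} 51F30, 60B10, 49Q22, 60G09.

\tableofcontents

\section{Introduction}

\subsection{Overview}

A signal on a geometric domain can be modeled as a {\em metric-measure field}, or $mm$-field: a metric-measure space together with a 1-Lipschitz map into a fixed metric space $B$. Sampling $n$ points and recording their mutual distances and signal values produces a random {\em augmented distance matrix}. The laws of these matrices, for all $n$ together, determine a fully supported field up to isomorphism. For $mm$-spaces this is Gromov's Reconstruction Theorem \cite{gromov}. Our subject is how much is determined by a single value of $n$. We ask how accurately the Gromov-Wasserstein distance \cite{memoli} between two fields can be read off from their $n$-point laws.

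Gadgil and Krishnapur \cite{gk} obtained an asymptotically bi-Lipschitz relation between $mm$-spaces and their random distance matrices. Anbouhi, Mio and Okutan \cite[Theorem~6.5]{amo} proved an exact limit formula. If $\X$ and $\Y$ are bounded $mm$-fields, $1\le p\le\infty$, and matrices are compared in the sup metric, then
\begin{equation}\label{eq:amo}
\lim_{n\to\infty} d_{W,p}(\D^n_\X,\D^n_\Y)=d_{W,p}(\D_\X,\D_\Y)=d_{GW,\infty}(\X,\Y).
\end{equation}
Here $\D_\X^n$ and $\D_\X$ are the laws of the $n$-point and of the infinite matrix. The rate of convergence is the first open question in \cite[Section~8]{amo}.

The closest later work is that of Xu and Wu \cite{xw}. For compact $mm$-spaces and $q<\infty$, they compare matrices in an averaged $\ell^q$ metric and obtain $d_{GW,q}$ in the limit. They bound the error by the expected Wasserstein distances between the two measures and their empirical versions \cite[Corollary~4.3]{xw}. For $q=1$, this gives $\sqrt{N/n}$ on $N$-point spaces and $n^{-1/d}$ in dimension $d\geq3$. A related quantity is the error made in $d_{GW,q}^q$ when both measures are replaced with empirical ones. Extending \cite{zgms}, Leung, Okada and Wong \cite[Theorem~1.1]{low} show that on Euclidean domains its worst-case order is $n^{-\min(q,2)/d}$, where $d>2\min(q,2)$ is the smaller of the two dimensions. All of these bounds need $n$ to be exponential in $d$. We show that, for distance matrix distributions, the exponent $1/d$ is unavoidable when $q=\infty$ but can be replaced with $1/4$ when $q<\infty$.

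\subsection{Main Results}

For $1\le p\le q\le\infty$, let $\Delta^n_{p,q}(\X,\Y)$ be the $p$-Wasserstein distance between $\D_\X^n$ and $\D_\Y^n$ when matrices are compared in the averaged $\ell^q$ metric (Definition \ref{def:delta}). The case $q=\infty$ is the one in \eqref{eq:amo}. The case $p=q<\infty$, with $B$ a point, is the one in \cite{xw}, up to a factor $2$. As a preliminary step, Theorem \ref{thm:limit} shows that $\Delta^n_{p,q}\to d_{GW,q}$ for all $mm$-fields, with no boundedness or moment assumption.

\medskip\noindent
{\bf The Sup Metric.} Let $\mathfrak L_d$ be the class of $mm$-fields whose measure is the image of Lebesgue measure on $[0,1]^d$ under a 1-Lipschitz map. On this class we find the rate in \eqref{eq:amo}, including the logarithmic factor.

\begin{restated}{thm:sup}
Let $d\geq3$ and $1\le p<\infty$. There are $c,C>0$, depending only on $d$, such that for all large $n$
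\[
c\Big(\frac{\log n}{n}\Big)^{1/d}\le\sup_{\X,\Y\in\mathfrak L_d}\big(d_{GW,\infty}(\X,\Y)-\Delta^n_{p,\infty}(\X,\Y)\big)\le C\Big(\frac{\log n}{n}\Big)^{1/d}.
\]
The upper bound also holds for $p=\infty$.
\end{restated}

\noindent
{\bf Averaged Metrics.} Our principal result concerns finite $q$. Call the pair $\X,\Y$ {\em $D$-bounded} if both domains have diameter at most $2D$ and every value of one field is within $D$ of every value of the other. The quantization error of $\Y$ is
\[
\varepsilon_N(\Y):=\inf\Big\{\int d_Y(y,F)\,d\mu_Y(y)\colon F\subseteq Y,\ 1\le|F|\le N\Big\}.
\]

\begin{restated}{thm:upper}
Let $\X,\Y$ be a $D$-bounded pair of $mm$-fields and $1\le p\le q<\infty$. For all $n\geq2$ and $N\geq1$,
\[
\big|d_{GW,q}(\X,\Y)^q-\Delta^n_{p,q}(\X,\Y)^q\big|\le qD^q\Big(\frac{9\sqrt{\log 2N}}{n^{1/4}}+\frac{2q\,\varepsilon_N(\Y)}{D}\Big).
\]
\end{restated}

Nothing is assumed about the complexity of $\X$. If $\Y$ has $N$ points, a fixed accuracy is reached with $n$ of order $\log^2N$, whereas the bound of \cite{xw} needs $n$ of order $N$. If $\Y$ is $d$-dimensional, the error is $O(\sqrt{d\log n}\;n^{-1/4})$. This improves on the rate of \cite{xw} for $d>4$. For $d>4\min(q,2)$ it is also smaller than the worst-case empirical error of \cite{low}, so it cannot be deduced from bounds on that error. In low dimensions the earlier bounds remain better.

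Neither the power of $n$ nor the power of $\log N$ in Theorem \ref{thm:upper} can be improved, even for constant fields.

\begin{restated}{thm:lower}
Let $1\le p\le q<\infty$. There are $c_q>0$ and $n_q$ such that, for all $n\geq n_q$ and $N\geq n^3$, there exist $mm$-spaces $\X,\Y$ with at most $N$ points and diameter at most $8$ satisfying
\[
d_{GW,q}(\X,\Y)^q-\Delta^n_{p,q}(\X,\Y)^q\geq c_q\min\Big\{1,\ \frac{1}{n^{1/4}}\sqrt{\frac{\log N}{\log n}}\Big\}.
\]
\end{restated}

\subsection{Organization}

Section \ref{sec:limit} fixes notation and proves the general limit formula. Section \ref{sec:sup} treats the sup metric. Section \ref{sec:upper} proves a de Finetti theorem for couplings and derives Theorem \ref{thm:upper} from it, and Section \ref{sec:lower} constructs the spaces of Theorem \ref{thm:lower}. Section \ref{sec:summary} lists what remains open. The Appendix contains a rigidity property of random graphs.

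\section{Distance Matrix Distributions of Metric-Measure Fields}\label{sec:limit}

We use the terminology of \cite{amo}. Fix a nonempty Polish metric space $B$. An $mm$-field $\X=(X,d_X,\pi_X,\mu_X)$ consists of a Polish metric space $(X,d_X)$, a 1-Lipschitz map $\pi_X\colon X\to B$ and a Borel probability measure $\mu_X$. We regard $mm$-spaces as fields that all take the same constant value. Given two fields $\X,\Y$ and points $z=(x,y)$, $z'=(x',y')$ of $X\times Y$, put
\[
a(z,z'):=\tfrac12|d_X(x,x')-d_Y(y,y')|,\qquad b(z):=d_B(\pi_X(x),\pi_Y(y)).
\]
For a probability measure $\gamma$ on $X\times Y$ and $1\le q\le\infty$, let
\[
J_q(\gamma):=\max\big\{\|a\|_{L^q(\gamma\otimes\gamma)},\,\|b\|_{L^q(\gamma)}\big\}.
\]
The Gromov-Wasserstein distance $d_{GW,q}(\X,\Y)\in[0,\infty]$ is the infimum of $J_q$ over the set $C(\mu_X,\mu_Y)$ of couplings.

The augmented distance matrix of $\bx\in X^n$ is $\big((d_X(x_i,x_j))_{i,j},(\pi_X(x_i))_i\big)$, and $\D^n_\X$ is its law under $\mu_X^n$. The law $\D_\X$ is defined in the same way from an infinite sequence, using the product $\sigma$-algebra.

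\begin{definition}\label{def:delta}
For $n\geq2$, the {\em averaged $\ell^q$ distance} between augmented matrices $(r,\beta)$ and $(r',\beta')$ is
\[
\max\bigg\{\frac12\Big(\frac1{n(n-1)}\sum_{i\ne j}|r_{ij}-r'_{ij}|^q\Big)^{1/q},\ \Big(\frac1n\sum_id_B(\beta_i,\beta_i')^q\Big)^{1/q}\bigg\},
\]
with suprema in place of averages if $q=\infty$. We write $\Delta^n_{p,q}(\X,\Y)$ for the corresponding $p$-Wasserstein distance between $\D^n_\X$ and $\D^n_\Y$. The distance $d_{W,p}(\D_\X,\D_\Y)$ is defined using suprema over all indices.
\end{definition}

We omit $(\X,\Y)$ when the fields are clear. A {\em coupled sample} is a random vector $\bz=(z_1,\dots,z_n)$, $z_i=(x_i,y_i)$, such that $\bx\sim\mu_X^n$ and $\by\sim\mu_Y^n$. The pairs $z_i$ need not be independent. Let $\rho_q(\bz)$ be the averaged $\ell^q$ distance between the matrices of $\bx$ and $\by$. For $q<\infty$,
\begin{equation}\label{eq:rho}
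\rho_q(\bz)^q=\max\{A_n,A_n'\},\qquad A_n:=\frac1{n(n-1)}\sum_{i\ne j}a(z_i,z_j)^q,\qquad A_n':=\frac1n\sum_ib(z_i)^q.
\end{equation}
By disintegration, every coupling of $\D^n_\X$ and $\D^n_\Y$ is induced by a coupled sample. Therefore
\begin{equation}\label{eq:lift}
\Delta^n_{p,q}=\inf\big\{\|\rho_q(\bz)\|_{L^p}\colon \bz\text{ is a coupled sample}\big\}.
\end{equation}
A hat denotes the empirical measure of a vector. Since $a(z,z)=0$, we have
\begin{equation}\label{eq:emp}
\rho_q(\bz)\geq J_q(\hat\bz).
\end{equation}

The following statement contains \eqref{eq:amo} and \cite[Corollary~4.4]{xw}.

\begin{theorem}\label{thm:limit}
For arbitrary $mm$-fields $\X,\Y$ and $1\le p\le q\le\infty$, we have $\lim_n\Delta^n_{p,q}=d_{GW,q}$ in $[0,\infty]$. Moreover, $\Delta^n_{p,\infty}\le d_{W,p}(\D_\X,\D_\Y)=d_{GW,\infty}$ for all $n$.
\end{theorem}

\begin{proof}
The functional $J_q$ is weakly lower semicontinuous. For $q<\infty$ this holds because $a^q$ and $b^q$ are continuous and nonnegative and $\gamma\mapsto\gamma\otimes\gamma$ is weakly continuous. It then holds for $J_\infty=\sup_{q<\infty}J_q$.

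Let $0\le t<d_{GW,q}$. There are weakly open sets $U\ni\mu_X$ and $V\ni\mu_Y$ such that $J_q(\gamma)>t$ whenever the marginals of $\gamma$ lie in $U$ and $V$. Otherwise there would be measures $\gamma_k$ with $J_q(\gamma_k)\le t$ and marginals converging to $\mu_X$ and $\mu_Y$. Such a sequence is tight, and a limit point would be a coupling with $J_q\le t$. By \eqref{eq:lift} and \eqref{eq:emp},
\[
\Delta^n_{p,q}\geq t\,\big(1-\mu_X^n\{\hat\bx\notin U\}-\mu_Y^n\{\hat\by\notin V\}\big).
\]
Empirical measures converge weakly almost surely \cite[Theorem~11.4.1]{dudley}, so the right-hand side tends to $t$. Thus $\liminf_n\Delta^n_{p,q}\geq d_{GW,q}$.

Conversely, let $\gamma$ be a coupling with $J_q(\gamma)<\infty$, and draw $z_1,z_2,\dots$ independently from $\gamma$. If $q<\infty$, then $A_n$ and $A_n'$ converge in $L^1$ to their means, by the law of large numbers for $U$-statistics. Since $p\le q$, we get $\limsup_n\Delta^n_{p,q}\le J_q(\gamma)$. If $q=\infty$, the two infinite matrices are almost surely within $J_\infty(\gamma)$ of each other, so $d_{W,p}(\D_\X,\D_\Y)\le J_\infty(\gamma)$. Finally, restricting to the first $n$ indices gives $\Delta^n_{p,\infty}\le d_{W,p}(\D_\X,\D_\Y)$. Taking the infimum over $\gamma$ proves all claims.
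\end{proof}

\section{The Rate for the Sup Metric}\label{sec:sup}

A bound on covering numbers gives no rate for $q=\infty$ and $p<\infty$. Indeed, let $\Y$ be a point, and let $\X$ consist of two points at distance $1$ with masses $\epsilon$ and $1-\epsilon$. Then $d_{GW,\infty}=1/2$, while $\Delta^n_{p,\infty}\le(n\epsilon)^{1/p}$. This is why we work in $\mathfrak L_d$. Other Lipschitz constants are covered by rescaling.

Let $d\geq3$ and $r_n:=(\log n/n)^{1/d}$. Write $\lambda$ for Lebesgue measure on the unit cube, and let $\mathbf u\sim\lambda^n$. We use the matching theorem of Shor and Yukich \cite{sy} in the form of \cite[Theorem~1.1]{gts}: for each $\alpha>2$, we have $d_{W,\infty}(\hat{\mathbf u},\lambda)\le C(d,\alpha)r_n$ outside an event of probability $O(n^{-\alpha/2})$. Taking $\alpha=2s+2$ gives
\begin{equation}\label{eq:sy}
\|d_{W,\infty}(\hat{\mathbf u},\lambda)\|_{L^s}\le C(d,s)\,r_n\qquad(1\le s<\infty).
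\end{equation}

\begin{theorem}\label{thm:sup}
Let $d\geq3$ and $1\le p<\infty$. There are $c,C>0$, depending only on $d$, such that for all large $n$
\[
c\,r_n\le\sup_{\X,\Y\in\mathfrak L_d}\big(d_{GW,\infty}(\X,\Y)-\Delta^n_{p,\infty}(\X,\Y)\big)\le C\,r_n.
\]
The upper bound also holds for $p=\infty$.
\end{theorem}

The upper bound combines \eqref{eq:sy} with the empirical approximation argument of \cite{amo,xw}. For the lower bound we hide a small defect at a random place in a torus, and apply the second moment method of minimax testing \cite{is}.

\begin{proof}
Moving all points of $X$ by at most $s$, and all points of $Y$ by at most $t$, changes $a$ and $b$ by at most $s+t$. Gluing couplings and using \eqref{eq:emp}, we obtain for every coupled sample
\[
d_{GW,\infty}\le\rho_\infty(\bz)+d_{W,\infty}(\hat\bx,\mu_X)+d_{W,\infty}(\hat\by,\mu_Y).
\]
Maps that are 1-Lipschitz do not increase $d_{W,\infty}$. The upper bound follows by taking expectations and using \eqref{eq:sy} with $s=1$.

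For the lower bound, let $\mathbb T=\mathbb R^d/\mathbb Z^d$ be the flat torus, with its uniform measure again denoted $\lambda$. Let $\omega$ be the volume of the unit ball, define $r$ by $12^d\omega r^d=\log n/(2n)$, and assume $6r<1/2$. Let $\phi\colon\mathbb T\to\mathbb T$ be the identity outside the ball $B_{3r}(0)$. Inside the ball, let $\phi$ be the radial map whose profile is piecewise linear with $0\mapsto0$, $2r\mapsto r$ and $3r\mapsto3r$. Then $\phi$ is 2-bi-Lipschitz and moves points by at most $r$. Hence $\nu:=\phi_*\lambda$ has a density $1+f$, where $|f|\le2^d$, $\int f\,d\lambda=0$, and $f$ vanishes outside $B_{3r}(0)$.

Let $\X=(\mathbb T,\lambda)$ and $\Y=(\mathbb T,\nu)$. After the metric is halved, both belong to $\mathfrak L_d$. It therefore suffices to show that $d_{GW,\infty}\geq r/2$ and $\Delta^n_{p,\infty}=o(r_n)$.

Let $\gamma$ be a coupling and $t=J_\infty(\gamma)$. Since $\mathbb T$ is compact and $\nu$ has full support, the support of $\gamma$ contains a point $(x_0,0)$. Every $(x,y)$ in that support satisfies $d(x,x_0)\le d(y,0)+2t$. Therefore
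\[
\lambda(B_{2r}(0))=\nu(B_r(0))\le\lambda(B_{r+2t}(x_0)),
\]
which forces $t\geq r/2$.

Now let $y_i=\phi(u_i)+v$, where $u_1,\dots,u_n,v$ are independent and uniform on $\mathbb T$. Translations are isometries, so the matrix of $\by$ has law $\D^n_\Y$. The density of $\by$ is $F(\by)=\int\prod_i(1+f(y_i-v))\,dv$, and
\begin{align*}
\int F^2\,d\lambda^n&=\iint\Big(1+\int f(y-v)f(y-v')\,dy\Big)^n dv\,dv'\\
&\le1+\omega(6r)^d\exp\big(n\,4^d\omega(3r)^d\big)\le1+\frac{\log n}{\sqrt n}.
\end{align*}
Here we used that the inner integral vanishes when $d(v,v')>6r$. By Cauchy-Schwarz, $\by$ can be coupled with some $\bx\sim\lambda^n$ so that $\PP(\bx\ne\by)\le\tau_n:=n^{-1/4}\sqrt{\log n}$.

Reorder $\by$ so as to minimize $\max_id(x_i,y_i)$. By Birkhoff's theorem, the minimum equals $d_{W,\infty}(\hat\bx,\hat\by)$. Then apply one independent uniform permutation to both vectors. The laws of $\bx$ and $\by$ are exchangeable, so these two operations together leave each law unchanged. We obtain a coupling of $\D^n_\X$ and $\D^n_\Y$ under which the matrices are within $d_{W,\infty}(\hat\bx,\hat\by)$ of each other. This random variable vanishes outside an event of probability at most $\tau_n$. Its $L^{2p}$ norm is $O(r_n)$ by \eqref{eq:sy}, because $d_{W,\infty}(\hat\by,\lambda)\le r+d_{W,\infty}(\hat{\mathbf u},\lambda)$. H\"older's inequality gives $\Delta^n_{p,\infty}=O(\tau_n^{1/(2p)}r_n)=o(r_n)$.
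\end{proof}

\section{A Dimension-Free Rate for Averaged Metrics}\label{sec:upper}

For finite $q$ we do not compare the measures with their empirical versions. Instead, we turn a coupled sample directly into a random coupling of $\mu_X$ and $\mu_Y$ of nearly the same cost.

\begin{theorem}\label{thm:upper}
Let $\X,\Y$ be a $D$-bounded pair of $mm$-fields and $1\le p\le q<\infty$. For all $n\geq2$ and $N\geq1$,
\[
\big|d_{GW,q}(\X,\Y)^q-\Delta^n_{p,q}(\X,\Y)^q\big|\le qD^q\Big(\frac{9\sqrt{\log 2N}}{n^{1/4}}+\frac{2q\,\varepsilon_N(\Y)}{D}\Big).
\]
\end{theorem}

The proof rests on a finite de Finetti theorem whose mixture components have prescribed marginals. Conditioning on a few coordinates to make the others nearly independent is a known device. It is the correlation rounding of Raghavendra and Tan \cite{rt}, and it underlies the information-theoretic de Finetti theorems of \cite{bh,bgk}. The additional point here is that the conditioning barely moves either marginal, however large $X$ is.

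We write $I$ for mutual information and $\|\alpha-\beta\|:=\sup_F|\alpha(F)-\beta(F)|$ for total variation. We use three standard facts \cite{ct}: the chain rule; Pinsker's inequality $\|\alpha-\beta\|^2\le\frac12\mathrm{KL}(\alpha|\beta)$; and
\begin{equation}\label{eq:super}
\sum_iI(U_i;W)\le I(U_1,\dots,U_r;W)\qquad\text{if $U_1,\dots,U_r$ are independent.}
\end{equation}

\begin{lemma}[De Finetti Theorem for Couplings]\label{lem:definetti}
Let $X,Y$ be finite with $|Y|\le N$, let $n\geq 2$, and put $\eta:=\sqrt{\log2N}\,n^{-1/4}$. Let $\bz$ be a coupled sample and $\xi$ a $\{0,1\}$-valued random variable. Assume that the law of $(\xi,\bz)$ is invariant under permutations of the $z_i$. Then there is an integer $0\le k\le\min\{\sqrt n,n-2\}$ with the following property. For $W=(\xi,z_1,\dots,z_k)$, there are couplings $\gamma_W\in C(\mu_X,\mu_Y)$ such that
\[
\E\,\big\|\mathrm{Law}(z_{n-1},z_n\mid W)-\gamma_W\otimes\gamma_W\big\|\le6\eta.
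\]
\end{lemma}

\begin{proof}
If $n<16$, then $6\eta>1$ and $k=0$ works. Assume $n\geq16$, and put $H=\log2N$, $K=\lceil\sqrt n\rceil$ and $W_k=(\xi,z_1,\dots,z_k)$. Note that $K/(n-K)\le2/\sqrt n$.

We first bound what $W_K$ reveals about $x_n$ and about $y_n$. Since $x_{>K}$ is independent of $x_{\le K}$,
\[
I(x_{>K};W_K)=I(x_{>K};\xi,y_{\le K}\mid x_{\le K})\le\log2+K\log N\le KH.
\]
The same argument is not available for $y_{>K}$, because $|X|$ is not bounded. Instead, take $\lfloor n/K\rfloor\geq n/(2K)$ disjoint groups of $K$ coordinates of $\bx$. The groups are independent, and by exchangeability each has the same mutual information with the whole vector $\by$. By \eqref{eq:super},
\[
\frac n{2K}\,I(x_{\le K};\by)\le I(\bx;\by)\le n\log N.
\]
Since $y_{>K}$ is independent of $y_{\le K}$, it follows that
\[
I(y_{>K};W_K)\le I(y_{>K};x_{\le K}\mid y_{\le K})+\log2\le I(\by;x_{\le K})+\log2\le2KH.
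\]
Applying \eqref{eq:super} and exchangeability to the last $n-K$ coordinates, we get
\begin{equation}\label{eq:marginals}
I(x_n;W_K)\le\frac{2H}{\sqrt n}=2\eta^2,\qquad I(y_n;W_K)\le4\eta^2.
\end{equation}

Next we choose $k$. By the chain rule,
\[
\sum_{k=0}^{K-1}I(z_n;z_{k+1}\mid W_k)\le I(z_n;W_K)\le I(x_n;W_K)+\log N\le2H.
\]
Hence some $k<K$ satisfies
\begin{equation}\label{eq:pair}
I(z_n;z_{n-1}\mid W_k)=I(z_n;z_{k+1}\mid W_k)\le2H/K\le2\eta^2.
\end{equation}
Let $W=W_k$. Let $\beta$ be the conditional law of $z_n$ given $W$, which is also that of $z_{n-1}$, and let $\beta_X,\beta_Y$ be its marginals. As $W$ is a function of $W_K$, \eqref{eq:marginals} holds with $W$ in place of $W_K$. By the inequalities of Pinsker and Jensen, \eqref{eq:marginals} and \eqref{eq:pair} give
\[
\E\|\beta_X-\mu_X\|\le\eta,\qquad\E\|\beta_Y-\mu_Y\|\le\sqrt2\,\eta,\qquad\E\|\mathrm{Law}(z_{n-1},z_n\mid W)-\beta\otimes\beta\|\le\eta.
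\]
Glue $\beta$ to a maximal coupling of $\beta_X$ with $\mu_X$, and to one of $\beta_Y$ with $\mu_Y$. This yields $\gamma_W\in C(\mu_X,\mu_Y)$ with $\|\beta-\gamma_W\|\le\|\beta_X-\mu_X\|+\|\beta_Y-\mu_Y\|$. Since $\|\beta\otimes\beta-\gamma_W\otimes\gamma_W\|\le2\|\beta-\gamma_W\|$, the total error is at most $(3+2\sqrt2)\eta\le6\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Rescale so that $D=1$. Then $a$ and $b$ take values in $[0,1]$. Write $G=d_{GW,q}$ and keep $\eta$ as in the lemma. We claim that every coupled sample satisfies
\begin{equation}\label{eq:key}
\E\big(G^q-\rho_q(\bz)^q\big)_+\le9\eta+2q\,\varepsilon_N(\Y).
\end{equation}
Permuting the $z_i$ at random does not change $\rho_q(\bz)$, so we may assume that $\bz$ is exchangeable.

\smallskip\noindent{\bf Step 1.} Suppose that $X$ is finite and $|Y|\le N$. Apply Lemma \ref{lem:definetti} with $\xi$ the indicator of $\{\rho_q(\bz)<G\}$, and let $t_W$ be the total variation distance that appears there. In each of the averages $A_n,A_n'$ of \eqref{eq:rho}, at most a fraction $2k/n$ of the terms involve an index $\le k$. Given $W$, the remaining terms all have the same law. Hence
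\[
\E[A_n\mid W]\geq\iint a^q\,d\gamma_W\,d\gamma_W-t_W-\frac{2k}n,\qquad\E[A_n'\mid W]\geq\int b^q\,d\gamma_W-t_W-\frac{2k}n.
\]
Since $J_q(\gamma_W)\geq G$, we obtain $\E[\rho_q(\bz)^q\mid W]\geq G^q-t_W-2/\sqrt n$. Multiply by $\xi$, which is a function of $W$, and take expectations:
\[
\E\big(G^q-\rho_q(\bz)^q\big)_+\le6\eta+2/\sqrt n\le9\eta.
\]

\noindent{\bf Step 2.} In general, let $\epsilon>\varepsilon_N(\Y)$. Since $X$ is bounded and separable, there are Borel maps $x\mapsto x^*$ on $X$, with finite range, and $y\mapsto y^*$ on $Y$, with at most $N$ values, such that
\[
\int d_X(x,x^*)\,d\mu_X+\int d_Y(y,y^*)\,d\mu_Y\le\epsilon.
\]
Put $z^*=(x^*,y^*)$ and $e(z)=d_X(x,x^*)+d_Y(y,y^*)$. Then
\[
|a(z,z')^q-a(z^*,z'^*)^q|\le\tfrac q2\big(e(z)+e(z')\big),\qquad|b(z)^q-b(z^*)^q|\le q\,e(z).
\]
Thus $\E|\rho_q(\bz)^q-\rho_q(\bz^*)^q|\le q\epsilon$. Let $G_*$ be the Gromov-Wasserstein distance between the two finite image fields. Every coupling of the image measures is the image of a coupling of $\mu_X$ and $\mu_Y$, so the same inequalities give $G^q\le G_*^q+q\epsilon$. Step 1 applied to $\bz^*$ now proves \eqref{eq:key}.

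\smallskip\noindent{\bf Step 3.} For every $t\geq0$ we have $G^{q-1}(G-t)\le(G^q-t^q)_+$. By convexity, \eqref{eq:lift} and \eqref{eq:key},
\[
G^q-(\Delta^n_{p,q})^q\le qG^{q-1}(G-\Delta^n_{p,q})\le qG^{q-1}(G-\Delta^n_{1,q})\le q\big(9\eta+2q\,\varepsilon_N(\Y)\big).
\]
For the other direction, draw the $z_i$ independently from a coupling $\gamma$. Both $A_n$ and $A_n'$ are $U$-statistics of order at most two with kernels in $[0,1]$, so their variances are at most $1/n$. Therefore
\[
(\Delta^n_{p,q})^q\le\E\max\{A_n,A_n'\}\le J_q(\gamma)^q+2/\sqrt n\le J_q(\gamma)^q+3\eta.
\]
Taking the infimum over $\gamma$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:dim}
Let $\X,\Y$ be a $D$-bounded pair, $n\geq2$ and $1\le p\le q<\infty$.
\begin{enumerate}[\rm(i)]
\item Suppose that, for some $A,d\geq1$ and all $0<\epsilon\le1$, the space $Y$ can be covered by at most $(A/\epsilon)^d$ balls of radius $\epsilon D$. Then $|d_{GW,q}^q-(\Delta^n_{p,q})^q|\le C_qD^q\sqrt{d\log(An)}\;n^{-1/4}$.
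\item If $\varepsilon_N(\Y)\le\epsilon D$ and $n\geq\epsilon^{-4}\log^2(2N)$, then $d_{GW,1}\le\Delta^n_{1,1}+11\epsilon D$. In particular, $\D^n_\X=\D^n_\Y$ implies $d_{GW,1}\le11\epsilon D$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), use a cover with $\epsilon=1/n$ in Theorem \ref{thm:upper}. Part (ii) is the case $q=1$ of that theorem.
\end{proof}

Part (ii) is a quantitative form of the Reconstruction Theorem that constrains the complexity of only one of the two fields.

\section{Sharpness of the Dimension-Free Rate}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $1\le p\le q<\infty$. There are $c_q>0$ and $n_q$ such that, for all $n\geq n_q$ and $N\geq n^3$, there exist $mm$-spaces $\X,\Y$ with at most $N$ points and diameter at most $8$ satisfying
\[
d_{GW,q}(\X,\Y)^q-\Delta^n_{p,q}(\X,\Y)^q\geq c_q\min\Big\{1,\ \frac{1}{n^{1/4}}\sqrt{\frac{\log N}{\log n}}\Big\}.
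\]
\end{theorem}

We first build a transport problem with a linear and a quadratic cost, and encode it in metric spaces at the end of the section. Each measure consists of many wide Gaussian blocks. The quadratic cost rewards shifting the blocks in a pattern correlated with a Hadamard matrix. A coupling cannot shift a block without paying more in the linear cost, because its marginals are fixed. A coupled sample can, because a small random shift is hidden by the fluctuations of the sample.

The quadratic cost is inspired by the use of spin glasses to show that correlation rounding is optimal \cite{jkr}. Shifting $m$ coordinates at a cost of order $\sqrt m$ is the phenomenon behind Raz's counterexample to strong parallel repetition \cite{raz}.

\subsection{An Auxiliary Transport Problem}

Let $m\geq1$ be an integer and $S$ a power of two. Let $(h_{st})$ be an $S\times S$ Hadamard matrix, that is, a $\pm1$ matrix with orthogonal rows. Put
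\[
\delta:=S^{-1/2},\qquad L:=\sqrt{mS},\qquad\I:=\{+,-\}\times[m]\times[S],\qquad M:=|\I|=2L^2.
\]
Note that $\delta=\sqrt m/L$. We call the elements of $\I$ {\em blocks}, and the sign of a block its {\em side}.

Let $X_0=\I\times(2\mathbb Z)^m$ and $Y_0=\I\times(2\mathbb Z+1)^m$. Let $\ev$ and $\od$ round each coordinate to the nearest even and the nearest odd integer. Define $\mu_0$ and $\nu_0$ as the laws of
\[
(i,\ev(L\mathsf G+U))\qquad\text{and}\qquad(i,\od(L\mathsf G+U)),
\]
where $i$ is uniform on $\I$, $\mathsf G$ is a standard Gaussian vector in $\mathbb R^m$, $U$ is uniform on $[-1,1]^m$, and the three are independent. Under either measure, the $m$ integer coordinates are independent and symmetric, with variance at most $(L+2)^2\le9L^2$.

For an odd integer $w$, let $\chi(w)=(-1)^{(w-1)/2}$. Call $z=((i,u),(i',v))\in X_0\times Y_0$ {\em aligned} if $i=i'$. Its displacement $w=v-u$ then has odd entries, so its Euclidean norm satisfies $|w|/L\geq\delta$. For $g\in[m]$, put $\sigma_g(z)=\chi(w_g)$ if $z$ is aligned, and $\sigma_g(z)=0$ otherwise.

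\medskip\noindent{\bf The linear cost.} Let $\psi(t)=\frac12\E\min\{1,t|\mathsf G_1|\}$, and define
\[
\ell(z):=\begin{cases}\psi(|w|/L)&\text{if $z$ is aligned,}\\1/2&\text{otherwise,}\end{cases}\qquad
e(z):=\begin{cases}\min\{1,|w|/L-\delta\}&\text{if $z$ is aligned,}\\1&\text{otherwise.}\end{cases}
\]
The function $\psi$ is increasing, $\frac12$-Lipschitz and at most $\frac12$. On $[0,2]$ its derivative is at least the constant $c_0:=\frac12\E\big[|\mathsf G_1|;|\mathsf G_1|<\frac12\big]>0$. Since $\delta\le1$,
\begin{equation}\label{eq:ell}
\ell\geq\psi(\delta)+c_0e.
\end{equation}

\noindent{\bf The quadratic cost.} Define symmetric $\pm1$ kernels $\kappa_X$ on $X_0$ and $\kappa_Y$ on $Y_0$ as follows. Both equal $1$ on two points of the same side. For blocks $i=(+,f,s)$ and $i'=(-,g,t)$, set
\[
\kappa_X((i,u),(i',u'))=h_{st}(-1)^{(u_g+u'_f)/2},\qquad\kappa_Y((i,v),(i',v'))=\chi(v_g)\chi(v'_f).
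\]
Let $k(z,z')$ be the indicator of $\kappa_X(x,x')\ne\kappa_Y(y,y')$. Since $\chi(v-u)=(-1)^{u/2}\chi(v)$ for $u$ even and $v$ odd, aligned $z,z'$ satisfy
\begin{equation}\label{eq:k}
k(z,z')=\begin{cases}0&\text{if their sides agree,}\\ \frac12-\frac12h_{st}\,\sigma_g(z)\sigma_f(z')&\text{if their blocks are $(+,f,s)$ and $(-,g,t)$.}\end{cases}
\end{equation}
Let $O$ be the symmetric matrix indexed by $\I\times[m]$ that has entry $\delta h_{st}$ between $((+,f,s),g)$ and $((-,g,t),f)$, and zeros elsewhere. It is a direct sum of $m^2$ copies of $\delta\left(\begin{smallmatrix}0&h\\h^\top&0\end{smallmatrix}\right)$. Hence it is orthogonal and has zero diagonal.

\begin{lemma}\label{lem:population}
Let $K\geq1$ and $\Lambda\geq3K/c_0$. Every $\gamma\in C(\mu_0,\nu_0)$ satisfies
\[
\Lambda\int\ell\,d\gamma+\iint k\,d\gamma\,d\gamma\geq\Lambda\psi(\delta)+\frac14-\frac{9\delta}{K^2}.
\]
\end{lemma}

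\begin{proof}
Let $\bar e=\int e\,d\gamma$, which bounds the mass of the unaligned points. Let $\bar\sigma_{i,g}$ be the conditional mean of $\sigma_g(z)$ given that $x$ lies in block $i$. Extend the right-hand side of \eqref{eq:k} to all $z,z'$ by using the blocks of $x$ and $x'$. The extension takes values in $[0,1]$ and agrees with $k$ outside a set of measure at most $2\bar e$. Integrating it gives
\begin{equation}\label{eq:energy}
\iint k\,d\gamma\,d\gamma\geq\frac14-\frac{\delta}{4Mm}\langle\bar\sigma,O\bar\sigma\rangle-2\bar e\geq\frac14-\frac{\delta}{4Mm}\sum_{i,g}|\bar\sigma_{i,g}|-2\bar e.
\end{equation}
The second inequality holds because $O$ is orthogonal and $|\bar\sigma_{i,g}|\le1$.

Let $\epsilon_{i,g}$ be the sign of $\bar\sigma_{i,g}$. Define $F$ on $X_0\cup Y_0$ and $\Gamma$ on $X_0\times Y_0$ by
\[
F(i,u)=\frac\delta m\sum_g\epsilon_{i,g}u_g,\qquad\Gamma(z)=\frac\delta m\sum_g\epsilon_{i,g}\sigma_g(z),
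\]
where in the second formula $i$ is the block of $x$. Then $|\Gamma|\le\delta$ and $\int\Gamma\,d\gamma=\frac{\delta}{Mm}\sum_{i,g}|\bar\sigma_{i,g}|$. Every odd integer satisfies $|w-\chi(w)|\le2(|w|-1)$. So if $e(z)<1$, then $z$ is aligned and
\begin{equation}\label{eq:F}
|F(y)-F(x)-\Gamma(z)|\le\frac{2\delta}m\Big(\sum_g|w_g|-m\Big)\le2\Big(\frac{|w|}L-\delta\Big)=2e(z).
\end{equation}
Let $F_K$ be $F$ truncated to $[-K,K]$. We claim that, for every $z$,
\begin{equation}\label{eq:dual}
\Gamma(z)\le F_K(y)-F_K(x)+(2K+1)e(z)+2\delta\cdot\mathbf 1\{|F(x)|>K\text{ or }|F(y)|>K\}.
\end{equation}
If $e(z)=1$, this holds because $\Gamma\le1$. If $e(z)<1$ and the indicator vanishes, it follows from \eqref{eq:F}. In the remaining case, \eqref{eq:F} gives $|F_K(y)-F_K(x)|\le\delta+2e(z)$, which suffices since $\Gamma\le\delta$.

Under both $\mu_0$ and $\nu_0$, the variable $F$ is symmetric with variance at most $9L^2\delta^2/m=9$. Thus $F_K$ has mean zero under both measures. Integrating \eqref{eq:dual} and using Chebyshev's inequality, we get $\int\Gamma\,d\gamma\le(2K+1)\bar e+36\delta/K^2$. By \eqref{eq:energy},
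\[
\iint k\,d\gamma\,d\gamma\geq\frac14-3K\bar e-\frac{9\delta}{K^2}.
\]
By \eqref{eq:ell}, $\Lambda\int\ell\,d\gamma\geq\Lambda\psi(\delta)+3K\bar e$. Adding the two inequalities proves the lemma.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $2\le n\le L^4$ and $0<\theta\le1/2$. There is a coupled sample of $\mu_0$ and $\nu_0$ such that, for all $j\ne j'$,
\[
\E\,\ell(z_j)\le\psi(\delta)+7\theta^4\delta\qquad\text{and}\qquad\E\,k(z_j,z_{j'})\le\frac14-\frac{\theta^2\delta}{32}.
\]
\end{lemma}

\begin{proof}
Draw independent uniform blocks $i_1,\dots,i_n$. Call the draw {\em good} if no block occurs more than $4M$ times. The number of occurrences of a given block has mean and variance at most $n/M\le M/4$. By Chebyshev's inequality and a union bound, the draw is good with probability at least $35/36$.

Independently, let $\Phi\in\mathbb R^{\I\times[m]}$ be a centered Gaussian vector with covariance $\theta^2(\mathrm{Id}+O)$. This matrix is positive semidefinite, has norm at most $2\theta^2$, and has diagonal entries $\theta^2$. Define $\phi\in\mathbb R^{[n]\times[m]}$ by $\phi_{j,g}=\Phi_{i_j,g}$ if the draw is good, and by $\phi=0$ otherwise. Given the blocks, $\phi$ is Gaussian, and its covariance $\Sigma$ has norm at most $4M\cdot2\theta^2\le4L^2$.

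Given the blocks, we may therefore take a centered Gaussian vector $V$, independent of $\phi$, with covariance $L^2\mathrm{Id}-\Sigma/4$. Each of $V\pm\phi/2$ then has conditional law $N(0,L^2\mathrm{Id})$. With $U_1,\dots,U_n$ uniform on $[-1,1]^m$ and independent of each other and of everything else, put
\[
x_j=\big(i_j,\ev(V_j-\phi_j/2+U_j)\big),\qquad y_j=\big(i_j,\od(V_j+\phi_j/2+U_j)\big).
\]
This is a coupled sample, and every $z_j$ is aligned. Its displacements are
\begin{equation}\label{eq:disp}
w_{j,g}=\od(\alpha_{j,g}+\phi_{j,g}),
\end{equation}
where $\alpha_j=V_j-\phi_j/2+U_j-\ev(V_j-\phi_j/2+U_j)$. Given the blocks, $V$ and $\phi$, the variables $\alpha_{j,g}$ are independent and uniform on $[-1,1]$.

If $|\phi_{j,g}|\le1$, then $w_{j,g}=\pm1$ almost surely. Otherwise $|w_{j,g}|\le|\phi_{j,g}|+2\le3|\phi_{j,g}|$. In both cases $w_{j,g}^2-1\le9\phi_{j,g}^4$, and the right-hand side has mean at most $27\theta^4$. Hence
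\[
\E\,\ell(z_j)-\psi(\delta)\le\frac{\E|w_j|-\sqrt m}{2L}\le\frac{\E|w_j|^2-m}{4L\sqrt m}\le7\theta^4\delta.
\]

By \eqref{eq:disp}, given the blocks, $V$ and $\phi$, the signs $\sigma_g(z_j)$ are independent with means $T(\phi_{j,g})$, where
\[
T(t):=\frac12\int_{t-1}^{t+1}\chi(\od(s))\,ds.
\]
The function $T$ is odd and 1-Lipschitz, and $T(t)=t$ on $[-1,1]$. Expand $t\mapsto T(\theta t)$ in orthonormal Hermite polynomials, with coefficients $T_r$. Only odd $r$ occur, and Gaussian integration by parts gives
\[
T_1=\theta\,\E\,T'(\theta\mathsf G_1)\geq\theta\big(1-2\PP(\theta|\mathsf G_1|>1)\big)\geq\theta(1-2\theta^2)\geq\theta/2.
\]
Condition on a good draw with $i_j=(+,f,s)$ and $i_{j'}=(-,g,t)$. Then $\phi_{j,g}$ and $\phi_{j',f}$ have variance $\theta^2$ and correlation $\delta h_{st}$. By Mehler's formula,
\[
h_{st}\,\E[\sigma_g(z_j)\sigma_f(z_{j'})\mid\text{blocks}]=h_{st}\sum_{r\text{ odd}}T_r^2(\delta h_{st})^r\geq\frac{\theta^2\delta}4.
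\]
For a draw that is not good, this conditional expectation is $0$. The sides of $z_j$ and $z_{j'}$ differ with probability $1/2$. With probability at least $1/4$ they differ and the draw is good. The second claim now follows from \eqref{eq:k}.
\end{proof}

\subsection{Realization by Metric-Measure Spaces}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Since $\Delta^n_{p,q}\le\Delta^n_{q,q}$, we may assume $p=q$. Put $K=24/\theta$ and $\Lambda=3K/c_0$. Fix an absolute constant $\theta\in(0,1/2]$ so small that $\Lambda\geq544$ and $7\Lambda\theta^4\le\theta^2/128$. Let
\[
m=\min\Big\{\lfloor\sqrt n\rfloor,\Big\lfloor\frac{\log N}{3\log n}\Big\rfloor\Big\}\geq1,
\]
and let $S$ be the power of two with $\sqrt n\le mS<2\sqrt n$. Then
\begin{equation}\label{eq:sizes}
n\le L^4,\qquad2\sqrt n\le M\le4\sqrt n,\qquad\delta\geq\sqrt{m/2}\;n^{-1/4}.
\end{equation}
Put $P:=\Lambda\psi(\delta)+\frac14-\theta^2\delta/64$. By Lemmas \ref{lem:population} and \ref{lem:sample}, every coupling $\gamma$ and some coupled sample $\bz$ satisfy
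\begin{equation}\label{eq:gap}
\Lambda\int\ell\,d\gamma+\iint k\,d\gamma\,d\gamma\geq P,\qquad\Lambda\,\E\,\ell(z_j)+\E\,k(z_j,z_{j'})\le P-\frac{\theta^2\delta}{128}\quad(j\ne j').
\end{equation}
Below, $n$ is large and implied constants depend only on $q$.

\smallskip\noindent{\bf Step 1: finite supports.} Let $X_1\subseteq X_0$ and $Y_1\subseteq Y_0$ consist of the points whose integer coordinates all lie in $[-n,n]$. Each set has at most $M(n+1)^m$ points. By Chebyshev's inequality, each complement has mass at most $9mL^2/n^2\le18/n$. Send every point of a complement to a fixed retained point of the same block, and call the image measures $\mu_1$ and $\nu_1$. Couplings of $\mu_1,\nu_1$ lift to couplings of $\mu_0,\nu_0$, and coupled samples push forward. So \eqref{eq:gap} holds for $\mu_1,\nu_1$ up to errors $O(1/n)$.

\smallskip\noindent{\bf Step 2: landmarks.} We color $X_1\cup Y_1$ at random, using the slab partition of \cite{diim}. Take a standard Gaussian vector $\mathsf G\in\mathbb R^m$, a uniform $\beta\in[0,1]$, and a fair bit for each element of $\I\times\mathbb Z$, all independent. Give the point $(i,u)$ the bit attached to $(i,\lfloor\langle\mathsf G,u\rangle/L+\beta\rfloor)$. Then $x\in X_1$ and $y\in Y_1$ receive different colors with probability exactly $\ell(x,y)$.

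Take independent colorings $\mathrm{col}_\omega$ indexed by a set $\Omega$ of size $n^2$. Let $\ell_\Omega(x,y)$ be the fraction of them that separate $x$ from $y$. There are $\exp(O(\sqrt n\log n))$ pairs $(x,y)$. By Hoeffding's inequality, each violates $|\ell_\Omega-\ell|\le n^{-1/2}$ with probability at most $2e^{-2n}$. Fix colorings with no violation. Then \eqref{eq:gap} holds for $\mu_1,\nu_1$ and $\ell_\Omega$ up to errors $O(n^{-1/2})$.

\smallskip\noindent{\bf Step 3: the spaces.} Let $E$ be the adjacency matrix of a graph on $\Omega$ given by Proposition \ref{prop:rigid}. Define $\tau$ by $2(1-\tau)=\Lambda\tau$, so that $\tau<1/4$. Put
\[
X=\Omega\sqcup X_1,\qquad\mu_X=(1-\tau)\,\mathrm{Unif}(\Omega)+\tau\mu_1.
\]
Define a symmetric function on $X\times X$ by
\[
\tilde d_X(\omega,\omega')=4+E(\omega,\omega'),\qquad\tilde d_X(\omega,x)=7+\mathrm{col}_\omega(x),\qquad\tilde d_X(x,x')=7+\tfrac12\big(1+\kappa_X(x,x')\big).
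\]
Let $d_X$ equal $\tilde d_X$ off the diagonal and $0$ on it. All nonzero values lie in $[4,8]$, so $d_X$ is a metric. Define $\Y$ in the same way from $Y_1$, $\nu_1$ and $\kappa_Y$. Each space has at most $n^2+4\sqrt n(n+1)^m\le n^{3m}\le N$ points.

Let $c(z,z')=|\tilde d_X(x,x')-\tilde d_Y(y,y')|^q$. It equals $(2a(z,z'))^q$ unless $x=x'$ or $y=y'$. All atoms have mass at most $1/M$. So this exception has probability at most $n^{-1/2}$, both for two independent draws from a coupling and for two distinct members of a coupled sample. We may therefore use $c$ in place of $(2a)^q$ at a cost of $O(n^{-1/2})$.

\smallskip\noindent{\bf Step 4: lower bound for $d_{GW,q}$.} Call the points of $\Omega\times Y_1$ and of $X_1\times\Omega$ {\em mixed}. A coupling $\gamma$ gives these two sets the same mass $t\le\tau$, and it gives $\Omega\times\Omega$ mass at least $1/2$. The cost $c$ is at least $2$ between a mixed point and a point of $\Omega\times\Omega$. So the pairs involving a mixed point contribute at least $4t$ to $\iint c\,d\gamma\,d\gamma$.

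Now rematch the mixed mass, pairing $\Omega$ with $\Omega$ and $X_1$ with $Y_1$. Between unmixed points $c$ takes values in $\{0,1\}$, so the pairs involving rematched mass contribute at most $4t$. Hence it suffices to consider couplings $\gamma=(1-\tau)\zeta+\tau\gamma_1$, where $\zeta$ couples $\mathrm{Unif}(\Omega)$ with itself and $\gamma_1\in C(\mu_1,\nu_1)$.

Let $s$ be the mass of $\zeta$ off the diagonal. By Proposition \ref{prop:rigid},
\begin{align*}
\iint c\,d\gamma\,d\gamma&\geq(1-\tau)^2\frac{s}{136}+2\tau(1-\tau)\Big(\int\ell_\Omega\,d\gamma_1-s\Big)+\tau^2\iint k\,d\gamma_1\,d\gamma_1\\
&\geq\tau^2\Big(\Lambda\int\ell_\Omega\,d\gamma_1+\iint k\,d\gamma_1\,d\gamma_1\Big).
\end{align*}
The last step uses $(1-\tau)/\tau=\Lambda/2\geq272$. Therefore $2^qd_{GW,q}^q\geq\tau^2P-O(n^{-1/2})$.

\smallskip\noindent{\bf Step 5: upper bound for $\Delta^n_{q,q}$.} Take the coupled sample of $\mu_1,\nu_1$ from Step 1. Independently for each $j$, with probability $1-\tau$, replace $z_j$ with $(\omega_j,\omega_j)$, where the $\omega_j$ are independent and uniform on $\Omega$. The result is a coupled sample of $\mu_X$ and $\mu_Y$. The mean of $c$ on its members $j\ne j'$ is
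\[
\tau(1-\tau)\big(\E\,\ell_\Omega(z_j)+\E\,\ell_\Omega(z_{j'})\big)+\tau^2\,\E\,k(z_j,z_{j'})\le\tau^2\Big(P-\frac{\theta^2\delta}{128}\Big)+O(n^{-1/2}).
\]
Together with \eqref{eq:lift} and Step 4, this gives
\[
2^q\big(d_{GW,q}^q-(\Delta^n_{q,q})^q\big)\geq\frac{\tau^2\theta^2}{128}\,\delta-O(n^{-1/2}).
\]
The constants $\tau$ and $\theta$ are absolute. By \eqref{eq:sizes}, the first term dominates for $n\geq n_q$, and the choice of $m$ gives the stated bound.
\end{proof}

\begin{remark}
Take $n=\lfloor(\log N/(2\log\log N))^2\rfloor$ in Theorem \ref{thm:lower}. For large $N$, the error is then at least $c_q$. So the sample size $\log^2N$ in Corollary \ref{cor:dim}(ii) is optimal up to a factor of order $(\log\log N)^2$.
\end{remark}

\section{Summary and Discussion}\label{sec:summary}

The limit formula of \cite{amo} holds for all $mm$-fields and all Gromov-Wasserstein exponents, but its speed depends strongly on the exponent. In the sup metric, a defect of radius comparable to $(\log n/n)^{1/d}$ can go unnoticed, and this fixes the rate on $\mathfrak L_d$. In the averaged metrics, the required sample size is governed by the square of the metric entropy of the simpler field, and $1/4$ is the best exponent that does not depend on the dimension.

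These results concern the laws $\D^n_\X$ themselves. Estimating those laws from finitely many matrices is a separate problem, studied in \cite{xw}. We have not determined: (i) whether the factor $\sqrt{\log n}$ between Theorems \ref{thm:upper} and \ref{thm:lower} can be removed; (ii) the exact order in Theorem \ref{thm:sup} when $d\le2$ or $p=\infty$; (iii) the optimal rate for $d_{GW,q}$ itself, rather than its $q$th power, when $q>1$; (iv) whether Euclidean domains of every dimension admit a common exponent larger than $1/4$.

\appendix
\section{Appendix}

The robust asymmetry of random graphs under permutations is well known \cite{ksv,gw}. We need it for couplings, and we include the whole argument.

\begin{proposition}\label{prop:rigid}
For all large $R$ there is a graph on $[R]$, with adjacency matrix $E$, such that every coupling $\zeta$ of the uniform measure with itself satisfies
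\[
\dis(\zeta):=(\zeta\otimes\zeta)\big\{((i,j),(i',j'))\colon E(i,i')\ne E(j,j')\big\}\geq\frac1{136}\,\zeta\{i\ne j\}.
\]
\end{proposition}

\begin{proof}
A uniformly random graph has the following two properties with probability tending to $1$:
\begin{enumerate}[(a)]
\item any two rows of $E$ differ in at least $R/3$ places;
\item if a permutation $\pi$ moves $s$ vertices, then $E(i,i')\ne E(\pi i,\pi i')$ for at least $sR/10$ ordered pairs.
\end{enumerate}
Property (a) follows from Hoeffding's inequality and a union bound.

For (b), note that $\pi$ moves at least $s(R-2)/2$ unordered pairs. Along a cycle of length $l\geq2$ of its action on pairs, $l-1$ of the disagreement indicators are independent fair bits. Different cycles are independent, so there are at least $s(R-2)/4$ such bits in total. The probability that fewer than a quarter of them equal $1$ is at most $e^{-s(R-2)/32}$. At most $R^s$ permutations move $s$ vertices, and $\sum_{s\geq2}R^se^{-s(R-2)/32}\to0$. Counting ordered pairs gives $s(R-2)/8\geq sR/10$ for $R\geq10$.

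Fix a graph with both properties. Call $(i,j)$ {\em consistent} if $\zeta\{(i',j')\colon E(i,i')\ne E(j,j')\}<1/6$. If $(i,j_1)$ and $(i,j_2)$ are consistent, then rows $j_1$ and $j_2$ differ in fewer than $R/3$ places, so $j_1=j_2$ by (a). The same holds with the coordinates exchanged. Thus the consistent pairs lie in the graph of a permutation $\pi$, and Markov's inequality gives $\zeta\{j\ne\pi i\}\le6\,\dis(\zeta)$.

It follows that $E(i,i')\ne E(\pi i,\pi i')$ for at most a fraction $\dis(\zeta)+2\cdot6\,\dis(\zeta)=13\,\dis(\zeta)$ of the ordered pairs. By (b), $\pi$ moves at most a fraction $130\,\dis(\zeta)$ of the vertices. Therefore $\zeta\{i\ne j\}\le136\,\dis(\zeta)$.
\end{proof}

\end{document}
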